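# An entropy proof of the quenched invariance principle for degenerate time-dependent conductances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup and Rodriguez proved a quenched invariance principle for the random walk on $\mathbb Z^d$, $d\ge2$, among bounded, ergodic, time-dependent conductances that may vanish. They assume that the time $T_e$ needed by an edge to accumulate unit conductance has a moment of order greater than $4d$, and their proof uses Moser iteration. We give a short proof based on the entropy of the walk. It needs no pointwise estimate on either the corrector or the heat kernel. It works for all $d\ge1$ and assumes only $\mathbb E T_e^2<\infty$.

## 1. Introduction

Let $(\tau_{t,x})$ be a jointly measurable, measure-preserving, ergodic action of $\mathbb R\times\mathbb Z^d$ on a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $\alpha_1,\dots,\alpha_d:\Omega\to[0,1]$ be measurable, and let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors. At time $t$, the unoriented edge $\{x,x+\mathbf e_i\}$ has conductance
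$$a_t(x,x+\mathbf e_i)=\alpha_i(\tau_{t,x}\omega).$$
Under $P^\omega$, let $X$ be the walk with $X_0=0$ and generator
$$L_tu(x)=\sum_{y\sim x}a_t(x,y)\,\bigl(u(y)-u(x)\bigr).$$
This is the setting of [BR], where joint measurability is implicit. For an edge $e$, put
$$T_e=\inf\Bigl\{t\ge0:\int_0^ta_s(e)\,ds\ge1\Bigr\}.$$

**Theorem 1.** *Let $d\ge1$ and suppose that $\mathbb E T_e^2<\infty$ for every edge $e$. There is a deterministic positive definite matrix $\Sigma$ such that, for $\mathbb P$-a.e. $\omega$, the process $X^r_t=r^{-1}X_{r^2t}$ converges in law under $P^\omega$, as $r\to\infty$, to a centred Brownian motion with covariance $t\Sigma$.*

We work in the Skorokhod space. Since the limit is continuous, this is equivalent to convergence for the locally uniform topology used in [BR].

**Previous results.** Biskup and Rodriguez [BR, Theorem 1.2] proved this conclusion for $d\ge2$, assuming $\mathbb ET_e^\vartheta<\infty$ for some $\vartheta>4d$. I know of no other proof of their theorem. They extend the Moser iteration of Andres, Chiarini, Deuschel and Slowik [ACDS], who treat strictly positive conductances, using a time-averaging idea of Mourrat and Otto [MO]. For $d=1$, Biskup and Pan [BP] proved the conclusion under $\mathbb ET_e^{3+\varepsilon}<\infty$, by a method from [B2] that is specific to one dimension.

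**What is new.** The main contribution is a simpler proof. The proof in [BR] shows that the corrector is small at *every* point of a large space-time box. This requires weighted space-time Sobolev inequalities, a comparison of Dirichlet forms for all powers of a solution, and two iteration schemes.

We replace all of this by two short estimates on the entropy $H(t)$ of $X_t$:

* The bound $H(t)\ge\frac d2\log t-O(1)$ (Proposition 4). The degenerate weights enter its proof only through their expectations along the walk, which the ergodic theorem controls.
* A bound on the oscillations of the path in terms of increments of $H$ (Lemma 5).

Together they show that the rescaled walk is tight and is unlikely to sit in a set of small density. It then suffices that the corrector be small *on average*. The weaker, dimension-free moment condition is a by-product. We do not claim that the exponent 2 is optimal.

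**Credit for ideas.** Comparing entropy with displacement goes back to Nash [N]. For random walks see Barlow [Ba] and Tóth [T]; the latter also uses Hopf's ergodic theorem in this context. In those works the entropy lower bound comes from a pointwise heat kernel bound. Entropy increments are used to control gradients of the heat kernel in [BDKY].

Lemma 2 is an $L^1$ form of the idea in [MO, Proposition 4.6]. Lemma 5 uses the forward–backward martingale decomposition of Lyons and Zheng [LZ]. The resolvent approach to the corrector is classical [KV] and is also used in [ACDS, BR], where versions of Lemma 9 appear. That averaged sublinearity suffices when the law of the walk is spread out was observed in [SS].

None of these works is used as a black box. Beyond elementary facts, we quote only the three classical theorems in §2.2.

## 2. Preliminaries

Constants $C$ depend only on $d$ and the law of the environment. Constants $K$ may also depend on $\omega$. Both may change from line to line. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$ and $B_n=[-n,n]^d\cap\mathbb Z^d$.

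For a function $f$ on $\Omega$, put $f(t,x)=f(\tau_{t,x}\omega)$ and
$$\nabla_if=f(0,\mathbf e_i)-f,\qquad \nabla_i^*f=f(0,-\mathbf e_i)-f,\qquad Lf=-\sum_i\nabla_i^*(\alpha_i\nabla_if).$$
The operators $\nabla_i$ and $\nabla_i^*$ are adjoint, and $(Lf)(t,\cdot)=L_tf(t,\cdot)$. We use the same symbols $\nabla_i,\nabla_i^*$ for the difference operators on $\mathbb Z^d$. The local drift is $V=-\sum_i\nabla_i^*(\alpha_i\mathbf e_i)$, so that $V(t,x)=\sum_{y\sim x}a_t(x,y)(y-x)$.

### 2.1. Time reversal

Fix $\omega$ and $s<t$. Let $Q$ be the sum, over $x\in\mathbb Z^d$, of the laws on $[s,t]$ of the walk started from $x$ at time $s$. A path with successive positions $x_0,\dots,x_k$ and jump times $u_1<\dots<u_k$ has $Q$-density
$$\prod_{j=1}^k a_{u_j}(x_{j-1},x_j)\,\exp\Bigl(-\int_s^t\sum_{y\sim X_u}a_u(X_u,y)\,du\Bigr).$$
The conductances are symmetric, so the reversal $u\mapsto s+t-u$ maps $Q$ to the corresponding measure for the conductances $a_{s+t-u}$.

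In particular $Q(X_t=y)=1$ for all $y$. That is, the transition probabilities $p_{s,t}(x,y)$ are doubly stochastic. It follows that the Markov process $\omega_t=\tau_{t,X_t}\omega$ is stationary when $\omega$ has law $\mathbb P$:
$$\mathbb E E^\omega f(\omega_t)=\mathbb E\Bigl[f\sum_xp_{-t,0}(-x,0)\Bigr]=\mathbb Ef .$$

### 2.2. Three classical theorems

**(A) Ergodic theorems for a stationary Markov process** (Hopf, Birkhoff; see [Kr, Chapter 1]). For $f\in L^1(\mathbb P)$,
$$\sup_{t\ge1}\frac1t\int_0^tE^\omega|f(\omega_s)|\,ds<\infty\quad\text{a.s.}$$
Call $(\omega_t)$ *ergodic* if every bounded $g$ with $E^\omega g(\omega_t)=g(\omega)$ a.s., for each $t$, is a.s. constant. In that case $t^{-1}\int_0^tf(\omega_s)\,ds\to\mathbb Ef$, $P^\omega$-a.s. for a.e. $\omega$.

**(B) The multiparameter ergodic theorem** (Tempelman; see [Kr, Chapter 6]). Let $f\in L^1(\mathbb P)$. Almost surely, for all $t>0$ and all continuous $w$,
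$$\frac1{n^{d+2}}\int_0^{tn^2}\sum_{x\in B_n}w(x/n)f(s,x)\,ds\longrightarrow t\,\mathbb Ef\int_{[-1,1]^d}w .$$
(The usual statement concerns increasing sequences of boxes. Taking differences gives all rescaled boxes with rational corners, and one then approximates $w$ by step functions.)

**(C) The martingale functional central limit theorem** (see [JS, §VIII.3]). Let $M$ be a locally square-integrable martingale in $\mathbb R^d$ with $M_0=0$. Let $\Lambda^R_t$ be the compensator of $\sum_{s\le t}|\Delta M_s|^2\mathbf 1\{|\Delta M_s|>R\}$. Suppose that, almost surely, $\langle M\rangle_t/t$ tends to a deterministic matrix $\Sigma$ and $\lim_{R\to\infty}\limsup_{t\to\infty}\Lambda_t^R/t=0$. Then $r^{-1}M_{r^2t}$ converges in law to Brownian motion with covariance $t\Sigma$.

### 2.3. Waiting for an edge to open

Define the forward and backward waiting times
$$T_e(u)=\inf\Bigl\{\ell\ge0:\int_u^{u+\ell}a_s(e)\,ds\ge1\Bigr\},\qquad T^-_e(u)=\inf\Bigl\{\ell\ge0:\int_{u-\ell}^{u}a_s(e)\,ds\ge1\Bigr\}.$$
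Both are at least 1. For $u\le s$,
$$s-u<T_e(u)\iff\int_u^sa_v(e)\,dv<1\iff s-u<T_e^-(s).\tag{1}$$
By stationarity, both waiting times therefore have the law of $T_e$.

Let $\mathcal C$ be the space of bounded measurable $f:\Omega\to\mathbb R$ for which there is a bounded measurable $Df$ with $f(t,0)-f=\int_0^tDf(s,0)\,ds$ for all $t$ and $\omega$. This space is preserved by $\nabla_i$, and $D\nabla_i=\nabla_iD$. Also $\mathbb E[f\,Df]=0$, because $\mathbb Ef(t,0)^2$ does not depend on $t$.

**Lemma 2.** *If $T_e(u)<\infty$ and $f$ is a locally absolutely continuous function of time, then*
$$|f(u)|\le\int_u^{u+T_e(u)}\bigl(a_s(e)|f(s)|+|f'(s)|\bigr)\,ds.\tag{2}$$
*Consequently, for $f\in\mathcal C$ and each $i$,*
$$\|f\|_1\le C\bigl(\|\sqrt{\alpha_i}\,f\|_2+\|Df\|_2\bigr).\tag{3}$$

*Proof.* For $s\in I=[u,u+T_e(u)]$ we have $|f(u)|\le|f(s)|+\int_I|f'|$. Integrating against the probability measure $a_s(e)\,ds$ on $I$ gives (2).

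For (3), take $e=\{0,\mathbf e_i\}$ and $g=\alpha_i|f|+|Df|$. By (2), (1) and stationarity,
$$\mathbb E|f|\le\int_0^\infty\mathbb E\bigl[\mathbf 1\{s<T_e^-(s)\}\,g(s,0)\bigr]\,ds=\mathbb E[T_e^-(0)\,g]\le\|T_e\|_2\|g\|_2 .$$
Since $\alpha_i\le\sqrt{\alpha_i}$, this proves (3). ∎

## 3. Entropy

In this section $\omega$ is fixed, and we write $P,E$ for $P^\omega,E^\omega$. Let $p_t(x)=P(X_t=x)$, so that $\partial_tp_t=L_tp_t$. Put
$$H(t)=-\sum_xp_t(x)\log p_t(x),\qquad h(t)=H(t)-\frac d2\log t,\qquad S(t)=\frac1{\sqrt t}\,E\sup_{u\le t}|X_u| .$$
The total jump rate is at most $2d$, so $S(t)\le 2d\sqrt t$. For $e=\{x,y\}$, write $|\nabla p(e)|=|p(y)-p(x)|$ and $\bar p(e)=p(x)+p(y)$.

**Lemma 3.** *The entropy is finite. For $t\ge1$, $\lambda\geq 0$ and finite $A\subset\mathbb Z^d$,*
$$h(t)+\lambda P(X_t\in A)\le C+\frac{S(t)}{4d}+\mathrm e^\lambda\frac{|A|}{t^{d/2}}.\tag{4}$$
*For $0\le s\le t$, with the convention $0/0=0$,*
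$$H(t)-H(s)\ge\int_s^t\sum_ea_u(e)\frac{|\nabla p_u(e)|^2}{\bar p_u(e)}\,du,\tag{5}$$
$$\mathrm e^{-H(t)/d}\le\sum_e|\nabla p_t(e)|.\tag{6}$$

*Proof.* For positive summable $q$, Jensen's inequality gives $H(t)\le\log\sum_xq(x)-E\log q(X_t)$. Take
$$q(x)=\exp\Bigl(\lambda\mathbf 1_A(x)-\frac{|x|}{4d\sqrt t}\Bigr).$$
This shows that $H(t)<\infty$. For $t\ge1$ we have $\sum q\le Ct^{d/2}+\mathrm e^\lambda|A|$, and (4) follows.

For (5), let $F_\varepsilon(z)=\int_0^z(1+\log(y+\varepsilon))\,dy$. Its derivative is bounded on $[0,1]$, and $\sum_x|L_up_u(x)|\le4d$. We may therefore sum by parts:
$$\sum_x\bigl[F_\varepsilon(p_s(x))-F_\varepsilon(p_t(x))\bigr]=\int_s^t\sum_ea_u\,|\nabla p_u|\,|\nabla\log(p_u+\varepsilon)|\,du\ge\int_s^t\sum_ea_u\frac{|\nabla p_u|^2}{\bar p_u+\varepsilon}\,du .$$
As $\varepsilon\downarrow0$ we have $F_\varepsilon(z)\downarrow z\log z$, and monotone convergence gives (5).

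For (6), write $p=p_t$. Let $H_i$ be the conditional entropy of the $i$-th coordinate of $X_t$ given all the others. Conditioning reduces entropy, so the chain rule gives $H(t)\ge\sum_iH_i$. Let $\gamma$ range over the lattice lines parallel to $\mathbf e_i$ with $p(\gamma)>0$. Then
$$H_i\ge-\sum_\gamma p(\gamma)\log\frac{\max_\gamma p}{p(\gamma)}\ge-\log\sum_\gamma\max_\gamma p\ge-\log\sum_e|\nabla p(e)|.$$
The second step is Jensen's inequality. The third holds because $p$ tends to zero along each line. ∎

**Proposition 4.** *For a.e. $\omega$, we have $h(t)\ge-K$ for all $t\ge1$.*

*Proof.* Write $e\approx e'$ if the two edges are equal or share an endpoint. Let $U$ be the maximum of $T_e(0)$ and $T_e^-(0)$ over all edges with an endpoint in $B_1$. Then $U\geq1$ and $U\in L^2(\mathbb P)$. By (A), for a.e. $\omega$ and all $t\ge1$,
$$\int_0^{4t}\sum_{e\approx e'}\bigl(T_e(s)+T_e^-(s)^2\bigr)\,\bar p_s(e')\,ds\le C\int_0^{4t}E\,U(\omega_s)^2\,ds\le Kt.\tag{7}$$

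Let $u\in[t,2t]$ and $e=\{x,y\}$. If $T_e(u)>t$, we use the trivial bound
$$|\nabla p_u(e)|\le t^{-1}T_e(u)\,\bar p_u(e).$$
By (7), these terms contribute at most $K$ when summed over $e$ and integrated over $u$.

If $T_e(u)\le t$, we apply (2) to $f(s)=p_s(y)-p_s(x)$. Since $\partial_sp_s=L_sp_s$, this gives
$$|\nabla p_u(e)|\le3\int_u^{u+T_e(u)}\sum_{e':\,e'\approx e}a_s(e')|\nabla p_s(e')|\,ds .$$
Here $s$ stays in $[t,4t]$. By (1), for given $s$, the set of $u\le s$ with $s<u+T_e(u)$ has length $T_e^-(s)$. Hence
$$\begin{aligned}\int_t^{2t}\sum_e|\nabla p_u(e)|\,du&\le K+3\int_t^{4t}\sum_{e\approx e'}T_e^-(s)\,a_s(e')|\nabla p_s(e')|\,ds\\&\le K+K\sqrt t\,\sqrt{H(4t)-H(t)}.\end{aligned}\tag{8}$$
The last step is the Cauchy–Schwarz inequality, together with (5), (7) and $a\le1$.

By (5), $H$ is nondecreasing. So by (6), the left side of (8) is at least $t\,\mathrm e^{-H(4t)/d}$.

Suppose that $h(4t)<h(t)$. Then $H(4t)-H(t)<d\log2$, and (8) gives $\sqrt t\,\mathrm e^{-H(4t)/d}\le K$. This says that $h(4t)\ge-K$. In every case, therefore,
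$$h(4t)\ge\min\{h(t),-K\},\qquad t\ge1 .$$
Since $h\ge-d\log2$ on $[1,4]$, the proposition follows by induction. ∎

**Lemma 5.** *Let $s\ge0$, $\ell\ge1$, $m\in\mathbb N$ and $t=s+m\ell$. Divide $[s,t]$ into closed intervals $I_1,\dots,I_m$ of length $\ell$, and put $\operatorname{osc}Y=\max_j\sup_{u,u'\in I_j}|Y_u-Y_{u'}|$. Then, for every $\omega$,*
$$E\operatorname{osc}X\le\sqrt{d\ell}\,\bigl(C+2\log m+H(t)-H(s)\bigr).$$

*Proof.* For $u\in[s,t]$, put
$$N^\pm_u=X_u-X_s\mp\int_s^uV(v,X_v)\,dv,\qquad\text{so that}\qquad X_u-X_s=\tfrac12(N_u^++N_u^-).$$
Each coordinate $N$ of $N^+$ is a martingale that jumps by $\pm1$ at total rate at most 2. For $|\lambda|\le1$ we have $\mathrm e^\lambda-1-\lambda\le\lambda^2$, so $\exp(\lambda N_u-2\lambda^2u)$ is a supermartingale. Taking $\lambda=\pm\ell^{-1/2}$ and using Doob's $L^2$ inequality, we get, for $I_j=[b,b+\ell]$,
$$E\sup_{u\in I_j}\exp\bigl(|N_u-N_b|/\sqrt\ell\bigr)\le4E\exp\bigl(|N_{b+\ell}-N_b|/\sqrt\ell\bigr)\le8\mathrm e^2 .$$
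Put $\kappa=1/(2\sqrt{d\ell})$. Summing over coordinates and intervals gives
$$E\exp(\kappa\operatorname{osc}N^+)\le Cm.\tag{9}$$
In particular, $\kappa E\operatorname{osc}N^+\le\log(Cm)$. Note that (9) holds for any conductances with values in $[0,1]$ and any law of $X_s$.

Let $Q$ be as in §2.1. Under $P$, the path on $[s,t]$ has law $p_s(X_s)\,Q$. Under the probability measure $\tilde P=p_t(X_t)\,Q$, the reversed path is a walk among the reversed conductances. The process $N^+$ associated with that walk is $u\mapsto N^-_{s+t-u}-N^-_t$. So (9) gives $\tilde E\exp(\kappa\operatorname{osc}N^-)\le Cm$. By Jensen's inequality,
$$\kappa E\operatorname{osc}N^--H(t)+H(s)=E\log\Bigl(\mathrm e^{\kappa\operatorname{osc}N^-}\frac{p_t(X_t)}{p_s(X_s)}\Bigr)\le\log\tilde E\,\mathrm e^{\kappa\operatorname{osc}N^-}\le\log(Cm).$$
Averaging the bounds for $N^+$ and $N^-$ proves the lemma. ∎

We call a family of processes indexed by $r$ *C-tight* if every sequence $r_k\to\infty$ has a subsequence along which it converges in law to a continuous process.

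**Proposition 6.** *For a.e. $\omega$, the family $(X^r_t)_{t\in[0,1]}$ is C-tight. Moreover, for all $t\ge1$, $\lambda\ge1$ and finite $A$,*
$$S(t)\le K,\qquad |h(t)|\le K,\qquad P(X_t\in A)\le\frac K\lambda+\mathrm e^\lambda\frac{|A|}{t^{d/2}}.\tag{10}$$

*Proof.* Apply Lemma 5 on $[t,4t]$ with $m=1$. Bound $h(t)$ below by Proposition 4, and bound $h(4t)$ above by (4) with $A=\emptyset$. This gives
$$2S(4t)\le S(t)+\sqrt{3d}\,\bigl(C+h(4t)-h(t)\bigr)\le S(t)+K+\tfrac12S(4t).$$
Hence $S(4t)\le\frac23S(t)+K$. Since $S$ is bounded on $[1,4]$, it is bounded on $[1,\infty)$. The rest of (10) now follows from (4) and Proposition 4.

For tightness, let $m\ge2$ and $r^2\ge m$, and divide $[0,r^2]$ into $m$ equal intervals. On the first interval use $S(r^2/m)\le K$. On the others use Lemma 5, noting that $H(r^2)-H(r^2/m)\le K+\frac d2\log m$. We obtain
$$E\sup\bigl\{|X^r_t-X^r_s|:\ s,t\in[0,1],\ |t-s|\le1/m\bigr\}\le\frac{K\log m}{\sqrt m}.$$
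As $X^r_0=0$, this proves C-tightness. ∎

## 4. The corrector

For bounded measurable $f$ and $\varepsilon>0$, let $R_\varepsilon f(\omega)=\int_0^\infty\mathrm e^{-\varepsilon t}E^\omega f(\omega_t)\,dt$. The function $\varphi=R_\varepsilon f$ satisfies
$$\varphi(s,x)=\int_s^\infty\mathrm e^{-\varepsilon(t-s)}\sum_yp_{s,t}(x,y)f(t,y)\,dt .$$
The backward equation $\partial_sp_{s,t}=-L_sp_{s,t}$ then shows that $\varphi\in\mathcal C$ and
$$D\varphi+L\varphi=\varepsilon\varphi-f.\tag{11}$$

**Lemma 7.** *The process $(\omega_t)$ is ergodic.*

*Proof.* Let $g$ be bounded, with $E^\omega g(\omega_t)=g(\omega)$ a.s. for each $t$. Then $\varphi=R_1g$ equals $g$ a.s., so $D\varphi+L\varphi=0$ by (11). Multiplying by $\varphi$ and taking expectations gives $\sqrt{\alpha_i}\,\nabla_i\varphi=0$ for all $i$. Hence $L\varphi=0$, and so $D\varphi=0$. Now (3), applied to $\nabla_i\varphi$, gives $\nabla_i\varphi=0$. Thus $\varphi$ is a.s. invariant under every space-time shift, and is therefore a.s. constant. ∎

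**Lemma 8.** *There are $\mathbb R^d$-valued functions $\varphi_k$, with coordinates in $\mathcal C$, and $G_1,\dots,G_d\in L^1(\mathbb P;\mathbb R^d)$ such that*
$$\mathbf e_i+\nabla_i\varphi_k\to G_i\ \text{ in }L^1,\qquad D\varphi_k\to\sum_i\nabla_i^*(\alpha_iG_i)\ \text{ in }L^2.\tag{12}$$
*The matrix $\Sigma=2\sum_i\mathbb E[\alpha_iG_iG_i^{\mathsf T}]$ is finite and positive definite.*

*Proof.* Let $\phi_\varepsilon=R_\varepsilon V$ and $G_i^\varepsilon=\mathbf e_i+\nabla_i\phi_\varepsilon$. Equation (11) becomes
$$D\phi_\varepsilon=\varepsilon\phi_\varepsilon+\sum_i\nabla_i^*(\alpha_iG_i^\varepsilon).\tag{13}$$
Take the scalar product with $\phi_\varepsilon$ and then the expectation. Since $2G_i^\varepsilon\cdot(G_i^\varepsilon-\mathbf e_i)\ge|G_i^\varepsilon|^2-1$, we get
$$2\varepsilon\|\phi_\varepsilon\|_2^2+\sum_i\|\sqrt{\alpha_i}\,G_i^\varepsilon\|_2^2\le d .$$
So $\varepsilon\phi_\varepsilon\to0$ in $L^2$, and $(\sqrt{\alpha_i}\,G_i^{\varepsilon})_{i\le d}$ converges weakly in $L^2$ along some sequence $\varepsilon_j\downarrow0$.

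By Mazur's lemma, there are finite convex combinations $\varphi_k$ of $\{\phi_{\varepsilon_j}:j\ge k\}$ such that $\sqrt{\alpha_i}(\mathbf e_i+\nabla_i\varphi_k)$ converges strongly in $L^2$ for every $i$. By (13), $D\varphi_k$ also converges in $L^2$.

Now apply (3) to the coordinates of $\nabla_i(\varphi_k-\varphi_l)$. It shows that $\mathbf e_i+\nabla_i\varphi_k$ is Cauchy in $L^1$; call the limit $G_i$. The $L^2$ limit of $\sqrt{\alpha_i}(\mathbf e_i+\nabla_i\varphi_k)$ must then be $\sqrt{\alpha_i}\,G_i$. This proves (12) and the finiteness of $\Sigma$.

Suppose that $v\cdot\Sigma v=0$. Then $\sqrt{\alpha_i}\,v\cdot G_i=0$ for all $i$. Hence $f_k=v\cdot(\mathbf e_i+\nabla_i\varphi_k)$ satisfies $\sqrt{\alpha_i}f_k\to0$ and, by (12), $Df_k\to0$ in $L^2$. By (3), $v_i=\mathbb Ef_k\to0$. So $v=0$. ∎

The difference $\varphi_k(0,x)-\varphi_k(0,0)$ is a finite sum of gradients, so it has an $L^1$ limit, which we call $\chi(0,x)$. In particular $\chi(0,0)=0$. Define
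$$\chi(t,x)=\chi(0,x)+\int_0^t\sum_i\nabla_i^*(\alpha_iG_i)(s,x)\,ds,\qquad\psi(t,x)=x+\chi(t,x).\tag{14}$$
By (12), $\varphi_k(t,x)-\varphi_k(0,0)\to\chi(t,x)$ in $L^1$ for each $(t,x)$. Take gradients and use Fubini's theorem. For a.e. $\omega$, all $x$ and a.e. $t$, we obtain
$$\nabla_i\psi(t,x)=G_i(t,x),\qquad\text{and hence}\qquad\partial_t\psi+L_t\psi=0.\tag{15}$$

**Lemma 9.** *For a.e. $\omega$ there are vectors $c_n\in\mathbb R^d$ such that*
$$\int_0^{n^2}\sum_{x\in B_n}|\chi(t,x)-c_n|\,dt=o(n^{d+3}).$$

*Proof.* Fix a smooth probability density $\eta$ with compact support in $(-1,1)^d$. For large $n$, put
$$\eta_n(x)=\frac{\eta(x/n)}{\sum_y\eta(y/n)},\qquad m_n(t)=\sum_x\eta_n(x)\chi(t,x),\qquad c_n=m_n(0).$$

*Space.* Join each pair $x,y\in B_n$ by changing one coordinate at a time. Each edge is used by at most $Cn^{d+1}$ pairs. So for any function $u$ on $\mathbb Z^d$,
$$\sum_{x\in B_n}\Bigl|u(x)-\sum_y\eta_n(y)u(y)\Bigr|\le\frac C{n^d}\sum_{x,y\in B_n}|u(x)-u(y)|\le Cn\sum_i\sum_{x\in B_n}|\nabla_iu(x)| .$$
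Apply this to $u=\chi(t,\cdot)-\varphi_k(t,\cdot)$. Since $\varphi_k$ is bounded, (15) and (B) give
$$\limsup_{n\to\infty}\frac1{n^{d+3}}\int_0^{n^2}\sum_{x\in B_n}|\chi(t,x)-m_n(t)|\,dt\le C\sum_i\|G_i-\mathbf e_i-\nabla_i\varphi_k\|_1 .$$
Letting $k\to\infty$ shows that the left side is zero.

*Time.* By (14) and summation by parts,
$$\frac{m_n(tn^2)-c_n}{n}=\sum_i\frac1{n^{d+2}}\int_0^{tn^2}\sum_{x\in B_n}n^{d+1}\nabla_i\eta_n(x)\,(\alpha_iG_i)(s,x)\,ds .$$
We have $n^{d+1}\nabla_i\eta_n(x)=(\partial_i\eta)(x/n)+o(1)$ uniformly in $x$, and $\int\partial_i\eta=0$. Apply (B) to $\alpha_iG_i$ and to $|\alpha_iG_i|$. It shows that the right side tends to zero for each $t\in[0,1]$, and is bounded uniformly in $n$ and $t\in[0,1]$. By dominated convergence,
$$\int_0^{n^2}|m_n(t)-c_n|\,dt=o(n^3).$$
The two estimates together prove the lemma. ∎

## 5. Proof of Theorem 1

**The martingale.** By (15), $M_t=\psi(t,X_t)$ is a local martingale under $P^\omega$. It is locally bounded, as one sees by stopping when $X$ leaves a box. Its predictable quadratic variation is
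$$\langle M\rangle_t=\int_0^t\sum_i\Bigl[(\alpha_iG_iG_i^{\mathsf T})(s,X_s)+(\alpha_iG_iG_i^{\mathsf T})(s,X_s-\mathbf e_i)\Bigr]ds .$$
The compensator $\Lambda^R_t$ is given by the same formula, with $|G_i|^2\mathbf 1\{|G_i|>R\}$ in place of $G_iG_i^{\mathsf T}$. By Lemma 7 and (A), almost surely and for all $R\in\mathbb N$,
$$\frac{\langle M\rangle_t}t\to\Sigma,\qquad\frac{\Lambda_t^R}t\to2\sum_i\mathbb E\bigl[\alpha_i|G_i|^2\mathbf 1\{|G_i|>R\}\bigr].$$
The last expression tends to zero as $R\to\infty$. By (C), for a.e. $\omega$, the process $M_t^r=r^{-1}M_{r^2t}$ converges in law to Brownian motion with covariance $t\Sigma$.

**The remainder.** Fix such an $\omega$ for which Proposition 6 and Lemma 9 also hold. Put
$$Z^r_t=M_t^r-X_t^r=r^{-1}\chi(r^2t,X_{r^2t}).$$
Both $M^r$ and $X^r$ are C-tight on $[0,1]$, so $Z^r$ is too.

Fix $\varepsilon>0$ and $R\ge1$. Let $n=\lceil Rr\rceil$ and
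$$A_s=\{x\in B_n:|\chi(s,x)-c_n|>\varepsilon r\}.$$
Lemma 9 and Markov's inequality give $\int_0^{r^2}|A_s|\,ds=o(r^{d+2})$. For $r^2\ge R$ and $t\in[1/R,1]$, the bounds (10) with $\lambda=R$ give
$$\begin{aligned}P^\omega\bigl(|Z_t^r-c_n/r|>\varepsilon\bigr)&\le P^\omega(X_{r^2t}\notin B_n)+P^\omega(X_{r^2t}\in A_{r^2t})\\&\le\frac KR+\mathrm e^RR^{d/2}\,\frac{|A_{r^2t}|}{r^d}.\end{aligned}$$
The integral of the last term over $t$ tends to zero as $r\to\infty$. The omitted times $t<1/R$ have measure $1/R$. By the triangle inequality,
$$\limsup_{r\to\infty}\int_0^1\!\!\int_0^1P^\omega\bigl(|Z_t^r-Z_s^r|>2\varepsilon\bigr)\,ds\,dt\le\frac KR .$$
Neither $K$ nor the left side depends on $R$, so the left side is zero for every $\varepsilon>0$.

The functional $z\mapsto\int_0^1\int_0^1(|z_t-z_s|\wedge1)\,ds\,dt$ is bounded and continuous on the Skorokhod space. It therefore vanishes almost surely at every subsequential limit $Z$ of $Z^r$. Since $Z$ is continuous and $Z_0=0$, we get $Z\equiv0$.

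Hence $\sup_{t\le1}|Z^r_t|\to0$ in $P^\omega$-probability. Replacing $r$ by $r\sqrt N$ gives the same conclusion on any interval $[0,N]$. So $X^r=M^r-Z^r$ has the same limit as $M^r$. The matrix $\Sigma$ is deterministic and positive definite by Lemma 8. ∎

## 6. A by-product

**Theorem 10.** *Theorem 1 remains true if the hypothesis $\mathbb ET_e^2<\infty$ is replaced by $\mathbb E[a_0(e)^{-1}]<\infty$ for every edge $e$.*

*Proof.* The hypothesis on $T_e$ was used only to prove (3) and the final bound in (8). Under the new hypothesis, both follow directly from the Cauchy–Schwarz inequality. First,
$$\|f\|_1\le\|\alpha_i^{-1}\|_1^{1/2}\,\|\sqrt{\alpha_i}f\|_2.$$
Second, by (5) and (A), for $t\geq1$,
$$\begin{aligned}\int_t^{2t}\sum_e|\nabla p_u(e)|\,du&\le\Bigl(\int_t^{2t}\sum_e\frac{\bar p_u(e)}{a_u(e)}\,du\Bigr)^{1/2}\sqrt{H(2t)-H(t)}\\&\le K\sqrt t\,\sqrt{H(4t)-H(t)}.\end{aligned}$$
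The rest of the proof is unchanged. ∎

For bounded conductances, [ACDS] requires a negative moment of order greater than $d/2$. In the static case with $d\ge3$, [BS] requires order greater than $(d-1)/2$. The first negative moment was known to suffice for $d=1$ [B2] and, in the static case, for $d=2$ [B1]. These works also allow unbounded conductances, which we do not treat.
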